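\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{nota}[theo]{Notation}

\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\xR}{\mathbf{R}}
\newcommand{\xC}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\px}{\partial_x}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\numberwithin{equation}{section}

\begin{document}

\title[Kato smoothing for water waves]{A short proof of the Kato smoothing effect for water waves with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alazard, Burq and Zuily proved that two-dimensional water waves with surface
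tension gain locally a quarter of a derivative. We give a short proof of their
theorem, with the same regularity threshold, the same weights and an arbitrary
bottom. All that is needed about the Dirichlet--Neumann operator follows from
one Cauchy formula with Hilbert--Schmidt error terms. On positive frequencies
the equations then take a differential form, and the smoothing effect is
obtained by integrating by parts in the momentum identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An incompressible irrotational fluid fills, at time $t\in[0,T]$, a plane domain
$\Omega_t$ whose upper boundary is the graph $\Sigma_t=\{y=\eta(t,x)\}$,
$x\in\xR$. A connected open set $\Omega_2\subset\xR^2$ is fixed, and we make
the assumption of \cite{ABZ}:
\begin{itemize}
\item[$\mathbf{H_t}$)] $\Omega_t=\Omega_2\cap\{y<\eta(t,x)\}$, and
$\{\eta(t,x)-h\le y\le\eta(t,x)\}\subset\Omega_2$ for some $h>0$.
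\end{itemize}
Thus the bottom $\partial\Omega_t\setminus\Sigma_t$ may be empty or
arbitrarily rough. The velocity potential $\phi$ is harmonic in $\Omega_t$ and
satisfies the Neumann condition on the bottom, in the variational sense
recalled in \S\ref{s21}. With $\psi=\phi\vert_{\Sigma_t}$ and
$G(\eta)\psi=(\phi_y-\eta_x\phi_x)\vert_{\Sigma_t}$, the motion is governed by
\begin{equation}\label{system}
\left\{
\begin{aligned}
&\eta_t=G(\eta)\psi,\\
&\psi_t=-g\eta+H(\eta)-\frac12\psi_x^2
+\frac12\frac{(\eta_x\psi_x+G(\eta)\psi)^2}{1+\eta_x^2},
\end{aligned}
\right.
\end{equation}
where $g>0$ and $H(\eta)=\px\big(\eta_x/\sqrt{1+\eta_x^2}\big)$.

A local gain of $1/4$ derivative for this system was discovered by
Christianson, Hur and Staffilani \cite{CHS}, for very regular solutions in
infinite depth and for short times. Alazard, Burq and Zuily then obtained the
following statement, which is the main smoothing theorem of \cite{ABZ}
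(Theorem~1.3 in the preprint of June 2009).

\begin{theo}\label{theo:main}
Let $s>5/2$ and $T>0$. Let
$$
(\eta,\psi)\in C^0\big([0,T];H^{s+\frac12}(\xR)\times H^s(\xR)\big)
$$
solve \eqref{system}, with $H_t$ satisfied for $0\le t\le T$. Then, for every
$\delta>0$,
$$
\langle x\rangle^{-\frac12-\delta}(\eta,\psi)\in
L^2\big(0,T;H^{s+\frac34}(\xR)\times H^{s+\frac14}(\xR)\big).
$$
\end{theo}

\begin{rema}
The width $h$ can be chosen independently of $t$, and we do so. Indeed, if $h$
is admissible at time $t_0$, then $h/2$ is admissible at nearby times $t$: the
function $\eta$ is continuous with values in $L^\infty$, and every point
between $\Sigma_{t_0}$ and $\Sigma_t$ lies on an intermediate surface. One
concludes by compactness.
\end{rema}

We shall prove a little more. Let $M$ be the norm of $(\eta,\psi)$ in
$L^\infty(0,T;H^{s+1/2}\times H^s)$. For every real function
$\rho\in H^\infty(\xR)$, in particular for
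$\rho=\langle x\rangle^{-1/2-\delta}$, we show that
\begin{equation}\label{goal}
\int_0^T\Big(\|\rho\eta\|_{H^{s+3/4}}^2+\|\rho\psi\|_{H^{s+1/4}}^2\Big)\,dt
\le C(s,g,h,\rho,M)\,(1+T).
\end{equation}
The solution is given in Theorem~\ref{theo:main}. The existence theorem of
\cite{ABZ} and its variant for moving bottoms are separate results, which are
neither used nor reproved here.

The proof in \cite{ABZ} starts from elliptic regularity and the shape
derivative of $G(\eta)$. It paralinearizes and factorizes the Laplace equation,
constructs a symmetrizer up to subprincipal order, and ends with an escape
function of Doi's type and a weighted G\aa rding inequality for rough symbols.
Later works on the Cauchy problem at lower regularity \cite{dPN,Ai} rest on the
same reduction. Zhu \cite{Zhu} has proved a microlocal smoothing effect.
Multiplier methods were used by Alazard \cite{A} for stabilization, and by
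Alazard, Ifrim and Tataru \cite{AIT} to prove a Morawetz inequality. The latter
is global in time, but it concerns the energy norm of small solutions over a
flat bottom, so it does not contain Theorem~\ref{theo:main}.

Two observations allow us to dispense with the steps of \cite{ABZ} just listed.
First, the complex velocity is holomorphic, and for this reason the positive
frequency part of its trace is $3/2$ derivatives smoother than the trace
itself. This follows from Cauchy's formula and a Hilbert--Schmidt bound.
Second, on positive frequencies $|D_x|$ is the differential operator $-i\px$.
Up to a transport term and admissible errors, the equations become
$$
u_t=-iXv,\qquad v_t=X^2u,
$$
where $X$ is the derivative with respect to arclength. The momentum
$\RE\int u_x\overline v\,dx$ of this system is bounded on
$H^{3/4}\times H^{1/4}$, while its flux controls $H^1\times H^{1/2}$ locally.
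The difference is the required quarter of a derivative. Apart from classical
facts on Sobolev spaces and Cauchy integrals, we quote only the basic rules of
Bony's calculus (Theorem~\ref{Bony}).

Several ingredients are borrowed. Cauchy integrals have been used for water
waves since Nalimov \cite{Na}; see also Wu \cite{Wu}. It is well known that on
a regular curve they differ from the Hilbert transform by a smoothing operator.
For the role of arclength see \cite{HLS,AmMa,CHS,ABZ2}. The unknown $\omega$ of
\S\ref{s3} is Alinhac's good unknown \cite{Ali}, in the form used in
\cite{AM,ABZ} after Lannes \cite{La}, and Lemma~\ref{para} is the positive
frequency part of the paralinearized system of \cite{ABZ}. The idea of
differentiating and regularizing by functions of the principal symbol is also
from \cite{ABZ}. The comparison of two potentials in \S\ref{s23} is a standard
variational argument (compare \cite[\S3.1]{ABZ3}). Increasing weights go back
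to Kato \cite{Kato}, and the weighted momentum is the multiplier of
\cite{A,AIT}.

We study the Dirichlet--Neumann operator in \S\ref{s2}, reduce the equations in
\S\ref{s3} and prove \eqref{goal} in \S\ref{s4}.

\section{The Dirichlet--Neumann operator}\label{s2}

\begin{nota}
We set $D=-i\px$ and $P=\mathbf 1_{(0,\infty)}(D)$. Constants implicit in
$\les$ and $O(\cdot)$ depend only on $s,g,h,\rho,M$. We use freely the
following facts. Multiplication by an element of $H^\alpha(\xR)$,
$\alpha>1/2$, is bounded on $H^\beta(\xR)$ for $|\beta|\le\alpha$. Composition
with a smooth function vanishing at $0$ maps bounded subsets of
$H^\alpha(\xR^n)$, $\alpha>n/2$, to bounded subsets.
\end{nota}

\subsection{Definition of the operator}\label{s21}

We omit the time variable. Let $\cH(\Omega)$ be the space of functions
$\varphi\in H^1_{loc}(\Omega)$ with $\nabla\varphi\in L^2(\Omega)$ and
$\varphi\vert_\Sigma=0$. By Hardy's inequality near $\Sigma$ and the
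Meyers--Serrin theorem, the smooth elements vanishing near $\Sigma$ are dense
for the norm $\|\nabla\varphi\|_{L^2}$. So this is the space used in
\cite{ABZ}. Fix a smooth function $\chi$ equal to $1$ on $[-h/2,\infty)$ and to
$0$ on $(-\infty,-3h/4]$. The potential is defined by
\begin{equation}\label{var}
\phi-\chi(y-\eta)\psi\in\cH(\Omega),\qquad
\int_\Omega\nabla\phi\cdot\nabla\varphi=0\quad\text{for all }
\varphi\in\cH(\Omega).
\end{equation}
In particular $\|\nabla\phi\|_{L^2(\Omega)}\les1$, and $F=\phi_x-i\phi_y$ is a
square integrable holomorphic function of $x+iy$. Set
$$
z(x)=x+i\eta(x),\qquad
w_j(\tau)=z_x\,F^{(j)}(z+i\tau)\qquad(-h<\tau<0,\quad j=0,1,2).
$$
These are functions of $x$, and
\begin{equation}\label{CR}
w_{j+1}=\px(w_j/z_x),\qquad \partial_\tau w_0=i\px(w_0/z_x).
\end{equation}
Recall the trace inequality on a bounded interval $J$:
\begin{equation}\label{trace}
\|w\|_{C^0(\overline J;H^{-1/2})}\le
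C_J\big(\|w\|_{L^2(J;L^2)}+\|\partial_\tau w\|_{L^2(J;H^{-1})}\big).
\end{equation}
Together with \eqref{CR}, it shows that $w_j$ is bounded in
$C^0([-h,0];H^{-1/2-j})$. Since
$z_xF=(\phi_x+\eta_x\phi_y)-i(\phi_y-\eta_x\phi_x)$, we have
\begin{equation}\label{w0}
w_0(0)=\psi_x-iG(\eta)\psi,
\end{equation}
the imaginary part of this identity being the definition of $G(\eta)\psi$. The
trace of $F$ on $\Sigma$ is
$$
f=w_0(0)/z_x=V-iB,
$$
where the real functions $V$ and $B$ are the components of the velocity.

The next proposition is the only information on the fluid domain that will be
used later.

\begin{prop}\label{DN}
On the time interval $[0,T]$,
$$
\|f\|_{L^\infty H^{s-1}}+\|Pf\|_{L^\infty H^{s+1/2}}+\|f_t\|_{L^\infty L^2}\les1.
$$
\end{prop}

\subsection{A Cauchy formula}

For $k\in\{0,h/2\}$ introduce
$$
K_k(x,x')=\log\frac{z(x)-z(x')+ik}{x-x'+ik},\qquad
\cK_kw=\frac1{2\pi i}\,\px\int K_k(x,x')w(x')\,dx',
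$$
with the principal logarithm, and set $\cK=\cK_0$ and
$\cR=e^{-hD/2}P-\cK_{h/2}$.

\begin{lemm}\label{HS}
For $0\le\alpha\le s$, the operators $\cK$ and $\cR$ map $H^{-\alpha}$ to
$H^{s-1-\alpha}$ with norm $O(1)$. If $\tilde\cK,\tilde\cR$ are associated with
another function $\tilde\eta$ such that $\|\tilde\eta\|_{H^{s+1/2}}\le M$, then
$$
\|\tilde\cK-\cK\|_{L^2\to L^2}+\|\tilde\cR-\cR\|_{L^2\to L^2}
\les\|\tilde\eta-\eta\|_{H^{3/2}}.
$$
\end{lemm}

\begin{proof}
Consider the divided difference
$$
E(x,x')=\frac{\eta(x)-\eta(x')}{x-x'}
=\frac1{2\pi}\int_0^1\!\!\int i\zeta\,\widehat\eta(\zeta)\,
e^{i\lambda\zeta x+i(1-\lambda)\zeta x'}\,d\zeta\,d\lambda.
$$
The change of variables $(\xi,\xi')=(\lambda\zeta,(1-\lambda)\zeta)$ has
Jacobian $|\zeta|$. Hence
$\widehat E(\xi,\xi')=2\pi i\sgn(\xi)\,\widehat\eta(\xi+\xi')\mathbf 1_{\xi\xi'>0}$,
and
\begin{equation}\label{E}
\|E\|_{H^\beta(\xR^2)}\les\|\eta\|_{H^{\beta+1/2}(\xR)}\qquad(0\le\beta\le s).
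\end{equation}
We have $K_k=\log(1+i\theta E)$, where $\theta=(x-x')/(x-x'+ik)$ (so $\theta=1$
if $k=0$). The function $\theta$ is bounded with all its derivatives, and its
values lie on the circle with diameter $[0,1]$. As $E$ is real, $1+i\theta E$
can be real only when $\theta E=0$. Since $|E|\le\|\eta_x\|_{L^\infty}$, the
values of $1+i\theta E$ therefore stay in a fixed compact subset of
$\xC\setminus(-\infty,0]$. Thus $K_k=N(\theta E)$ for a fixed smooth function
$N$ with $N(0)=0$, and \eqref{E} gives $\|K_k\|_{H^s(\xR^2)}\les1$.

It follows that
$\langle\xi\rangle^{s-\alpha}\langle\xi'\rangle^\alpha\widehat K_k$ is bounded
in $L^2(\xR^2)$. In other words, $K_k$ is the kernel of a Hilbert--Schmidt
operator from $H^{-\alpha}$ to $H^{s-\alpha}$. As $e^{-hD/2}P$ is smoothing,
the first assertion follows. For the second one, $E$ and $\tilde E$ are bounded
in $H^s(\xR^2)\subset W^{1,\infty}(\xR^2)$, so that
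$$
\|\tilde K_k-K_k\|_{H^1(\xR^2)}\les\|\tilde E-E\|_{H^1(\xR^2)}
\les\|\tilde\eta-\eta\|_{H^{3/2}},
$$
and we use the Hilbert--Schmidt norm again.
\end{proof}

\begin{lemm}\label{Cauchy}
For $j=0,1,2$ we have $\|w_j(-h/2)\|_{L^2}\les1$ and
\begin{equation}\label{key}
Pw_j(0)=\cK w_j(0)+\cR w_j(-h/2).
\end{equation}
\end{lemm}

\begin{proof}
Let $\tau$ range over a compact subset of $(-h,0)$. By Cauchy's inequalities,
$|F^{(j)}(z(x)+i\tau)|$ is controlled by the $L^2$ norm of $F$ on a disc of
fixed radius centred at $z(x)+i\tau$. Consequently it tends to $0$ as
$|x|\to\infty$, uniformly in $\tau$, and it is bounded in $L^2(dx)$. This
proves the first assertion.

Let $k=h/2$ and $-h/4<\tau<0$. Apply the Cauchy--Plemelj formula to $F^{(j)}$
in the region between the $C^2$ curves $z+i(\tau-k)$ and $z+i\tau$, at a point
of the upper curve. By the above decay there is no contribution from infinity.
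After multiplication by $z_x(x)$ we get
$$
\frac12w_j(\tau,x)=\frac1{2\pi i}\,\mathrm{p.v.}\!\int
\frac{z_x(x)\,w_j(\tau,x')}{z(x)-z(x')}\,dx'
-\frac1{2\pi i}\int\frac{z_x(x)\,w_j(\tau-k,x')}{z(x)-z(x')+ik}\,dx'.
$$
The two kernels are
$$
\frac1{x-x'}+\px K_0\qquad\text{and}\qquad\frac1{x-x'+ik}+\px K_k.
$$
Convolution with $\frac1{2\pi i}\mathrm{p.v.}\frac1x$ is the operator
$\frac12-P$, and convolution with $\frac1{2\pi i}\frac1{x+ik}$ is $-e^{-kD}P$.
Hence $Pw_j(\tau)=\cK w_j(\tau)+\cR w_j(\tau-k)$. We may let $\tau\to0$,
because $w_j\in C^0([-h,0];H^{-5/2})$ and Lemma~\ref{HS} applies with
$\alpha=5/2$.
\end{proof}

\subsection{Proof of Proposition~\ref{DN}}\label{s23}

A function is determined by its real part and its positive frequencies, since
$\widehat w(-\xi)=2\widehat{\RE w}(-\xi)-\overline{\widehat w(\xi)}$. Thus
\begin{equation}\label{real}
\|w\|_{H^\beta}\les\|\RE w\|_{H^\beta}+\|Pw\|_{H^\beta}.
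\end{equation}

\smallbreak\noindent\textbf{a) Estimate of $f$.}
We know that $w_0(0)$ is bounded in $H^{-1/2}$, and that its real part $\psi_x$
is bounded in $H^{s-1}$. By \eqref{key}, Lemma~\ref{HS} with $\alpha=1/2$ and
\eqref{real}, $w_0(0)$ is bounded in $H^{s-3/2}\subset L^2$. Repeating the
argument with $\alpha=0$, we see that $w_0(0)$ is bounded in $H^{s-1}$. The
same is then true of $f$ and of $G(\eta)\psi$.

\smallbreak\noindent\textbf{b) Estimate of $Pf$.}
The function $f_1=f_x/z_x$ is bounded in $H^{s-2}$. By \eqref{CR},
$w_2(0)=\px f_1$, which is bounded in $H^{s-3}\subset H^{-1/2}$. So \eqref{key}
and Lemma~\ref{HS} with $\alpha=1/2$ bound $P\px f_1$ in $H^{s-3/2}$, and hence
$Pf_1$ in $H^{s-1/2}$. Now
$$
Pf_x=P(z_xPf_1)+iP\big(\eta_x(1-P)f_1\big).
$$
The first term is bounded in $H^{s-1/2}$. In the second one, the output
frequency is positive and smaller than the frequency of $\eta_x$. By Young's
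inequality, its norm in $H^{s-1/2}$ is
$O(\|\eta_x\|_{H^{s-1/2}}\|\widehat{f_1}\|_{L^1})$. This is $O(1)$ because
$s-2>1/2$. Therefore $\|Pf\|_{H^{s+1/2}}\les1$.

\smallbreak\noindent\textbf{c) Estimate of $f_t$.}
Consider two close times, and mark with a tilde the objects attached to the
second one. Let
$$
\nu=\|\tilde\eta-\eta\|_{H^{s-1}}+\|\tilde\psi-\psi\|_{H^1}.
$$
We claim that $\|\tilde f-f\|_{L^2}\les\nu$ when $\nu$ is small. This is
enough: by a) and \eqref{system}, $(\eta_t,\psi_t)$ is bounded in
$H^{s-1}\times H^{s-3/2}$, so that $\nu\les|\tilde t-t|$.

Note that $\|\tilde\eta-\eta\|_{W^{1,\infty}}\les\nu$. The map
$$
\Theta(x,y)=\big(x,\ y+\chi(y-\eta(x))\,(\tilde\eta-\eta)(x)\big)
$$
satisfies $\|d\Theta-I\|_{L^\infty}\les\nu$ and is the identity for
$y\le\eta-3h/4$. So it is a bi-Lipschitz map from $\Omega$ onto $\tilde\Omega$.
Pull back the problem \eqref{var} for $\tilde\phi$ and subtract the one for
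$\phi$. We find that $\Phi=\tilde\phi\circ\Theta-\phi$ satisfies
$$
\Big|\int_\Omega\nabla\Phi\cdot\nabla\varphi\Big|\les\nu\|\nabla\varphi\|_{L^2}
\qquad\text{for all }\varphi\in\cH(\Omega).
$$
The choice $\varphi=\Phi-\chi(y-\eta)(\tilde\psi-\psi)$ gives
$\|\nabla\Phi\|_{L^2}\les\nu$. For $y\ge\eta-h/2$, the map $\Theta$ is the
vertical shift by $\tilde\eta-\eta$. Hence $\tilde w_0-w_0$ and
$\tilde w_0/\tilde z_x-w_0/z_x$ are $O(\nu)$ in $L^2((-h/2,0)\times\xR)$. By
\eqref{CR} and \eqref{trace},
$$
\|(\tilde w_0-w_0)(\tau)\|_{H^{-1/2}}\les\nu\qquad(-h/2\le\tau\le0).
$$
Subtracting the two identities \eqref{key} for $j=0$, we obtain
\begin{align*}
P(\tilde w_0-w_0)(0)&=\cK(\tilde w_0-w_0)(0)+\cR(\tilde w_0-w_0)(-h/2)\\
&\quad+(\tilde\cK-\cK)\tilde w_0(0)+(\tilde\cR-\cR)\tilde w_0(-h/2).
\end{align*}
By Lemma~\ref{HS}, each term on the right is $O(\nu)$ in $L^2$. So is
$\RE(\tilde w_0-w_0)(0)=\px(\tilde\psi-\psi)$. Then \eqref{real} gives
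$\|(\tilde w_0-w_0)(0)\|_{L^2}\les\nu$, and the claim follows. \qed

\section{Paralinearization}\label{s3}

\subsection{Paradifferential calculus}

For $\sigma\in\{0,\frac12,1,\frac32\}$, let $W^{\sigma,\infty}$ be the usual
space of bounded, H\"older or Lipschitz functions. Let $\Gamma^\mu_\sigma$ be
the class of symbols $a(x,\xi)$, smooth in $\xi\ne0$, such that
$\|\partial_\xi^ja(\cdot,\xi)\|_{W^{\sigma,\infty}}\le C_j|\xi|^{\mu-j}$ for
all $j$ and all $|\xi|\ge1/2$. We set
$$
\widehat{T_au}(\xi)=\frac1{2\pi}\int\chi_1\Big(\frac{\xi-\zeta}\zeta\Big)
\chi_2(\zeta)\,\widehat a(\xi-\zeta,\zeta)\,\widehat u(\zeta)\,d\zeta.
$$
Here $\widehat a$ is the Fourier transform in $x$, and $\chi_1,\chi_2$ are
smooth, real and even. The function $\chi_1$ equals $1$ near $0$ and is
supported in a small interval contained in $(-1/4,1/4)$. The function $\chi_2$
vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. Since $\xi$ and $\zeta$
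have the same sign in this integral, \emph{$T_a$ commutes with $P$}. An
operator is of order $\mu$ if it is bounded from $H^\beta$ to $H^{\beta-\mu}$
for every $\beta$.

\begin{theo}[{Bony \cite{Bony}; see \cite[Chapters 5 and 6]{Met}}]\label{Bony}
The following statements hold, with bounds that are uniform on bounded sets of
symbols and functions.
\begin{enumerate}[(i)]
\item If $a\in\Gamma^\mu_0$, then $T_a$ is of order $\mu$. If $a=a(x)\in L^2$,
then $T_a$ is of order $1/2$. If $a=a(x)$ is bounded with all its derivatives,
then $a-T_a$ is of every negative order.
\item Let $a\in\Gamma^\mu_\sigma$ and $b\in\Gamma^{\mu'}_\sigma$, $\sigma>0$.
Then $T_aT_b-T_{a\#b}$ is of order $\mu+\mu'-\sigma$, where $a\#b=ab$ if
$\sigma\le1$, and $a\#b=ab-i\partial_\xi a\,\px b$ if $\sigma=3/2$. If
$a=a(x)\in W^{\sigma,\infty}$ is real, then $T_a^*-T_a$ is of order $-\sigma$.
\item If $a\in H^\alpha$ and $b\in H^\beta$ with $\alpha,\beta>1/2$, then
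$ab-T_ab-T_ba\in H^{\alpha+\beta-1/2}$. If moreover $a$ is real and $N$ is
smooth with $N(0)=0$, then $N(a)-T_{N'(a)}a\in H^{2\alpha-1/2}$.
\end{enumerate}
\end{theo}

\subsection{Paralinearization of the system}

We write $u_1\equiv u_2\pmod{H^\beta}$ when
$\|u_1-u_2\|_{L^\infty(0,T;H^\beta)}\les1$. Introduce
$$
L=\partial_t+T_V\px,\qquad \omega=\psi-T_B\eta,\qquad c=(1+\eta_x^2)^{-1/2}.
$$
By Proposition~\ref{DN} and Sobolev's embedding, $V$ and $B$ are bounded in
$W^{1,\infty}$, $B_t$ is bounded in $L^2$, and the real function $\omega$ is
bounded in $H^s$. Moreover $c-1$ is bounded in $H^{s-1/2}$, so that
$$
c\gtrsim1,\qquad
\|c\|_{W^{3/2,\infty}}+\|c_{xx}\|_{L^2}+\|c_t\|_{L^\infty}\les1.
$$
The last bound holds because $\eta_{xt}$ is bounded in $H^{s-2}$.

\begin{lemm}\label{para}
We have
$$
PL\eta\equiv-iP\omega_x\pmod{H^{s+1/2}},\qquad
L\omega\equiv\px T_{c^3}\eta_x\pmod{H^s}.
$$
\end{lemm}

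\begin{proof}
By \eqref{w0}, $\psi_x=V+B\eta_x$ and $\eta_t=B-V\eta_x$. Apply
Theorem~\ref{Bony}\,(iii) to the two products. As $2s-2>s+1/2$ and $T_{B_x}$ is
of order $0$, we get
\begin{equation}\label{two}
\omega_x\equiv V+T_{\eta_x}B,\qquad L\eta\equiv B-T_{\eta_x}V\pmod{H^{s+1/2}}.
\end{equation}
Hence $\omega_x-iL\eta\equiv(1+iT_{\eta_x})f$. Applying $P$ and
Proposition~\ref{DN}, we obtain the first equation.

The second line of \eqref{system} can be written
$$
\psi_t=-g\eta+H(\eta)-\tfrac12(V^2+B^2)+B\eta_t,
$$
and $\omega_t=\psi_t-T_B\eta_t-T_{B_t}\eta$. Since $T_{B_t}$ is of order $1/2$,
the term $T_{B_t}\eta$ is bounded in $H^s$. We apply (iii) to $H(\eta)$ and to
the three products. All the remainders are bounded in $H^{2s-5/2}\subset H^s$,
so that
$$
\omega_t\equiv\px T_{c^3}\eta_x-T_VV-T_{B-\eta_t}B\pmod{H^s}.
$$
Here $B-\eta_t=V\eta_x$. By \eqref{two} and (ii) with $\sigma=1$, we have
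$T_V\omega_x\equiv T_VV+T_{V\eta_x}B\pmod{H^s}$. Adding the last two relations
proves the second equation.
\end{proof}

We now express these equations by means of the arclength derivative. We shall
use that, by (i) and (ii),
\begin{equation}\label{comL}
[L,T_a]=T_{a_t}+[T_V\px,T_a]\ \text{ is of order }\mu
\quad\text{if } a\in\Gamma^\mu_1,\ a_t\in\Gamma^\mu_0.
\end{equation}

\begin{prop}\label{reduced}
Let $X=T_c\px$ and $n=T_c\eta$. Then
$$
PLn\equiv-iPX\omega\pmod{H^{s+1/2}},\qquad L\omega\equiv X^2n\pmod{H^s}.
$$
\end{prop}

\begin{proof}
For the first relation, apply $T_c$ to the first equation of Lemma~\ref{para}
and use \eqref{comL}. For the second one, (ii) with $\sigma=3/2$ and
$\sigma=1/2$ gives
$$
Xn=T_c(T_c\eta_x+T_{c_x}\eta)\equiv T_{c^2}\eta_x+T_{cc_x}\eta\pmod{H^{s+1}}.
$$
Since $(cc_x)_x$ is bounded in $L^2$, the term $T_{(cc_x)_x}\eta$ is bounded in
$H^s$. Using (ii) in the same way, we find that, modulo $H^s$,
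\[
X^2n\equiv T_c\big(T_{c^2}\eta_{xx}+3T_{cc_x}\eta_x\big)
\equiv T_{c^3}\eta_{xx}+3T_{c^2c_x}\eta_x=\px T_{c^3}\eta_x.\qedhere
\]
\end{proof}

\section{The Kato smoothing effect}\label{s4}

\subsection{Reduction to a linear estimate}

Fix a real function $\rho\in H^\infty(\xR)$ and put $\gamma=\rho\sqrt c$.

\begin{prop}\label{linear}
Let $(u,v)\in L^\infty(0,T;H^{11/4}\times H^{9/4})$ satisfy $v=Pv$ and
\begin{equation}\label{uv}
Lu=-iXv+R_1,\qquad Lv=X^2u+R_2.
\end{equation}
Assume that, for almost every $t$,
$$
\|u\|_{H^{3/4}}+\|R_1\|_{H^{3/4}}+\|v\|_{H^{1/4}}+\|R_2\|_{H^{1/4}}\le A.
$$
Then
$$
\int_0^T\Big(\|\rho Xu\|_{L^2}^2+\|T_\gamma v\|_{H^{1/2}}^2\Big)\,dt\les(1+T)A^2.
$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo:main} from Proposition~\ref{linear}]
Let $r=s-1/4$. For $0<\eps\le1$, set
$$
\ell(\xi)=\frac{\xi^r}{(1+\eps\xi)^2}\,\mathbf 1_{\xi>0},\qquad
q=\ell(c\xi),\qquad Q=T_q,\qquad (u,v)=(Qn,Q\omega).
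$$
We have $Q=QP=PQ$. For fixed $\eps$ the operator $Q$ is of order $r-2$, so
$(u,v)$ has the regularity required in Proposition~\ref{linear}.

All the following bounds are uniform in $\eps$. The symbol $q$ is bounded in
$\Gamma^r_{3/2}$ and $q_t$ is bounded in $\Gamma^r_0$. By \eqref{comL}, $[L,Q]$
is of order $r$. Since $q$ is a function of $c\xi$, its Poisson bracket with
$c\xi$ vanishes. By (ii) with $\sigma=3/2$, the commutator $[Q,X]$ is therefore
of order $r-1/2$, and $[Q,X^2]$ is of order $r+1/2$. Recall that $(n,\omega)$
is bounded in $H^{r+3/4}\times H^{r+1/4}$. Applying $Q$ to the equations of
Proposition~\ref{reduced}, we thus obtain \eqref{uv} with $A\les1$. Hence
\begin{equation}\label{almost}
\int_0^T\Big(\|\rho XQT_c\eta\|_{L^2}^2+\|T_\gamma Q\omega\|_{H^{1/2}}^2\Big)\,dt
\les1+T.
\end{equation}

It remains to remove the coefficient $c$. The symbol
$$
b=c^{-r}\Big(\frac{1+\eps c\xi}{1+\eps\xi}\Big)^2\mathbf 1_{\xi>0}
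$$
is bounded in $\Gamma^0_1$ and satisfies $bq=\ell(\xi)$. By (i) and (ii) with
$\sigma=1$, the operators
$$
T_{b/c^2}\,\rho XQT_c-\ell(D)\px\rho
\qquad\text{and}\qquad
T_{b/\sqrt c}\,T_\gamma Q-\ell(D)\rho
$$
are of order $r$ and $r-1$ respectively, where $\rho$ stands for the
multiplication operator. So \eqref{almost} implies
$$
\int_0^T\Big(\|\ell(D)\px(\rho\eta)\|_{L^2}^2
+\|\ell(D)(\rho\omega)\|_{H^{1/2}}^2\Big)\,dt\les1+T.
$$
Let $\eps\to0$. By monotone convergence, we bound $P(\rho\eta)$ in
$L^2(0,T;H^{r+1})$ and $P(\rho\omega)$ in $L^2(0,T;H^{r+1/2})$. As $\rho\eta$
and $\rho\omega$ are real, the same bounds hold without $P$. Finally,
$\rho\psi-\rho\omega=\rho T_B\eta$ is bounded in $L^\infty(0,T;H^{s+1/2})$.
This proves \eqref{goal}, and hence the theorem.
\end{proof}

\subsection{Proof of Proposition~\ref{linear}}

By homogeneity we take $A=1$. Let $\langle\cdot,\cdot\rangle$ be the Hermitian
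product of $L^2$, extended by duality, and consider the weighted momentum
$$
I(t)=\RE\langle mu_x,v\rangle,\qquad m(x)=\int_{-\infty}^x\rho(x')^2\,dx'.
$$
The function $m$ is bounded with all its derivatives. By the duality between
$H^{-1/4}$ and $H^{1/4}$, we have $|I(t)|\les1$. By \eqref{uv} and the assumed
regularity, $(u,v)$ is Lipschitz in time with values in
$H^{3/4}\times H^{1/4}$. This justifies the computations below.

We differentiate $I$ and use \eqref{uv}. The terms $R_1$ and $R_2$ contribute
$O(1)$. The transport terms contribute
$$
\RE\big\langle(\px T_V^*m-m\px T_V)u_x,v\big\rangle,
$$
which is also $O(1)$, the operator being of order $0$ by (i) and (ii). Thus
\begin{equation}\label{dI}
I'=\RE\langle-im\px Xv,v\rangle+\RE\langle mu_x,X^2u\rangle+O(1).
\end{equation}
Both terms are treated by one integration by parts, using the fact that
$$
S=T_c^*m-mT_c\quad\text{is of order }-3/2.
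$$
This follows from (i) and (ii), as both products agree with $T_{mc}$ up to that
order.

For the second term in \eqref{dI}, write
$$
\langle mu_x,X^2u\rangle=\langle mXu,\px Xu\rangle+\langle Su_x,\px Xu\rangle.
$$
Here $Su_x$ is bounded in $H^{5/4}$ and $\px Xu$ is bounded in $H^{-5/4}$.
Since $m'=\rho^2$,
\begin{equation}\label{Iu}
\RE\langle mu_x,X^2u\rangle=-\tfrac12\|\rho Xu\|_{L^2}^2+O(1).
\end{equation}

For the first term in \eqref{dI}, we have
$$
\langle-im\px Xv,v\rangle=\langle imT_cv_x,v_x\rangle-\langle\rho^2T_cDv,v\rangle.
$$
The real part of $\langle imT_cv_x,v_x\rangle$ is
$-\frac12\langle iSv_x,v_x\rangle$, which is $O(1)$ because $v_x$ is bounded in
$H^{-3/4}$. Next, $\rho^2T_cD-T_\gamma^*DT_\gamma$ is of order $0$. As the
spectrum of $T_\gamma v$ lies in $[0,\infty)$, we have
$\langle DT_\gamma v,T_\gamma v\rangle=\||D|^{1/2}T_\gamma v\|_{L^2}^2$.
Therefore
\begin{equation}\label{Iv}
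\RE\langle-im\px Xv,v\rangle=-\big\||D|^{1/2}T_\gamma v\big\|_{L^2}^2+O(1).
\end{equation}

Combining \eqref{dI}, \eqref{Iu} and \eqref{Iv}, we arrive at
$$
\tfrac12\|\rho Xu\|_{L^2}^2+\big\||D|^{1/2}T_\gamma v\big\|_{L^2}^2=-I'(t)+O(1).
$$
We integrate over $[0,T]$ and use $|I|+\|T_\gamma v\|_{L^2}\les1$. This proves
Proposition~\ref{linear}, and completes the proof of Theorem~\ref{theo:main}.
\qed

\end{document}
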